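\documentclass{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand\RR{\mathbb{R}}
\newcommand\Sph{\mathbb{S}^{n-1}}
\newcommand\cC{\mathcal{C}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\bD{\mathbf{D}}
\newcommand\ang[1]{\langle #1\rangle}
\newcommand\tr{\operatorname{tr}}
\newcommand\Div{\operatorname{div}}
\newcommand\supp{\operatorname{supp}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand{\theenumi}{\roman{enumi}}

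\begin{document}

\title[Large data and the short-range threshold]{Nonlinear Helmholtz eigenfunctions: large data and the short-range threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of $(\Delta-\lambda^2)u=N[u]$ with prescribed incoming data $f$. For a nonlinearity of degree $p$ in dimension $n$, Gell-Redman, Hassell, Shapiro and Zhang constructed such solutions when $\sigma=(p-1)(n-1)/2>2$ and $f$ is small in a Sobolev space of high order.

For the defocusing power nonlinearity on $\RR^n$, $n\ge3$, we show that an arbitrary nonzero $f\in L^2(\Sph)$ is the incoming data of a solution if and only if $\sigma>1$. When $\sigma>2$ we obtain, in all dimensions $n\geq 2$ and still without smallness, strong outgoing asymptotics and, for odd $p$, preservation of Sobolev regularity. The main new tool is an interaction Morawetz estimate for the stationary equation. For general polynomial nonlinearities on asymptotically conic manifolds we extend the small data theorem to $\sigma>1$, with data in $H^2$ in every dimension.
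\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stationary scattering problem for the equation $(\Delta-\lambda^2)u=N[u]$, where $\lambda>0$, $n\ge 2$ and $\Delta=-\sum_j\partial_j^2$. The model case is
\begin{equation}\label{power}
(\Delta-\lambda^2)u=\alpha|u|^{p-1}u\quad\text{on }\RR^n,\qquad \alpha\in\RR\setminus\{0\},\quad p>1,
\end{equation}
whose solutions are the profiles of time-harmonic solutions of the nonlinear Schr\"odinger equation. It is called defocusing if $\alpha<0$. One prescribes a function $f$ on the sphere and seeks a solution which, in polar coordinates $z=r\omega$, behaves for large $r$ like
\[
r^{-(n-1)/2}\big(e^{-i\lambda r}f(\omega)+e^{i\lambda r}b(\omega)\big)
\]
for some $b$. The effective potential $|u|^{p-1}$ then has size $r^{-\sigma}$, where
\[
\sigma=(p-1)\frac{n-1}{2}.
\]
Gell-Redman, Hassell, Shapiro and Zhang \cite{GHSZ} solved this problem for polynomial nonlinearities when $\sigma>2$ and $f$ is small and sufficiently smooth. Linear scattering theory suggests that the natural condition is the short-range condition $\sigma>1$. We reach this threshold, show that it cannot be crossed for \eqref{power}, and remove the smallness and smoothness assumptions in the defocusing case.

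To treat rough data, put $v=r^{(n-1)/2}u$ and define the \emph{amplitudes}
\begin{equation}\label{amp}
a_\pm(r)=\tfrac12e^{\mp i\lambda r}\big(v\mp i\lambda^{-1}\partial_rv\big)(r,\cdot),\qquad\text{so that}\quad v=e^{-i\lambda r}a_-+e^{i\lambda r}a_+ .
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(\Sph)$, and say that $a(r)\to f$ \emph{in mean} if
\[
\frac1R\int_1^R\|a(r)-f\|^2\,dr\to0\quad\text{as } R\to\infty .
\]
We say that $u$ has \emph{incoming data} $f$ if $a_-\to f$ in mean. This is the Sommerfeld radiation condition, in averaged form, for the difference between $u$ and the linear eigenfunction with incoming data $f$.

\subsection{Main results}

\begin{thm}[Large data, Euclidean case]\label{thm:large}
Let $\alpha<0$ and let $p$ be real. Assume that $\sigma>1$ if $n\ge3$, and that $\sigma>2$ if $n=2$. For every $f\in L^2(\Sph)$ there is a solution $u\in C^2(\RR^n)$ of \eqref{power} with incoming data $f$ and with the following properties.
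\begin{enumerate}
\item With $C$ independent of $f$,
\[
\sup|u|^2+\sup_{z\in\RR^n,\,R>0}\frac1R\int_{B(z,R)}|u|^2\le C\|f\|^2 .
\]
There is $b\in L^2(\Sph)$ with $\|b\|\le\|f\|$ such that $a_-(r)\to f$ and $a_+(r)\to b$ as distributions when $r\to\infty$.
\item If $\sigma>2$, then $u\in L^{2(n+1)/(n-1)}(\RR^n)$, $a_+\to b$ in mean, and $\|b\|=\|f\|$.
\item If $\sigma>2$, $p$ is an odd integer, and $f\in H^k(\Sph)$ for an integer $k>\max(1,\frac{n-1}2)$, then $b\in H^k(\Sph)$ and, for some $\epsilon>0$,
\begin{equation}\label{expansion}
u=r^{-(n-1)/2}\Big(e^{-i\lambda r}f+e^{i\lambda r}b+O_{H^{k-2}}(r^{-\epsilon})\Big),\qquad r\to\infty.
\end{equation}
\end{enumerate}
\end{thm}

The remainder in \eqref{expansion} is uniform when $k-2>(n-1)/2$. Thus, for $\alpha<0$, part (iii) gives the existence and asymptotics of \cite[Theorem 1.1]{GHSZ} with no smallness hypothesis.

Our second result is set in the full generality of \cite{GHSZ}. Let $M$ be a compact connected $n$-manifold with boundary $Y$, and let $x=1/r$ be a boundary defining function. A metric $g$ on the interior $M^\circ$ is \emph{asymptotically conic} if $g=dr^2+r^2h(1/r)$ near $Y$, where $h(x)$ is a family of metrics on $Y$, smooth up to $x=0$. A \emph{scattering vector field} is a smooth vector field which near $Y$ is a $C^\infty(M)$-combination of $\partial_r$ and the $r^{-1}\partial_{y_j}$.

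\begin{thm}[Small data, asymptotically conic case]\label{thm:small}
Let $(M^\circ,g)$ be asymptotically conic and let $V\in x^2C^\infty(M)$ be real. Let $N[u]$ be a finite sum of monomials of degree at least $p$, with coefficients in $C^\infty(M)$, in $u$, $\overline u$ and their derivatives of order at most two along scattering vector fields. Assume that the integer $p$ satisfies $\sigma>1$, and let $k\ge2$ be an integer.

Then there are $c,\epsilon>0$ such that, whenever $\|f\|_{H^k(Y)}<c$, the equation
\[
(\Delta_g+V-\lambda^2)u=N[u]
\]
has a solution satisfying \eqref{expansion} with $b\in H^k(Y)$. It is the only solution with these incoming data for which $Ju$ lies in a fixed small ball of $\cX$, where $J$ and $\cX$ are defined in Section~\ref{sec:conic}.
\end{thm}

\begin{thm}[Nonexistence at and below the threshold]\label{thm:non}
Let $\alpha\in\RR\setminus\{0\}$, $p>1$ and $\sigma\le1$. Let $u\in C^2(\RR^n)$ solve \eqref{power} with incoming data $f\in L^2(\Sph)$. If $n=2$ and $p>2$, assume also that $u=O(r^{-1/2})$. Then $f=0$.
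\end{thm}

In particular, \emph{for $n\ge3$, $\alpha<0$ and any nonzero $f\in L^2(\Sph)$, equation \eqref{power} has a solution with incoming data $f$ if and only if $p>(n+1)/(n-1)$.}

\begin{rem}
Suppose that a solution of \eqref{power} has an expansion \eqref{expansion} with continuous $f,b$ and a uniform remainder. On unit balls tending to infinity, $r^{(n-1)/2}u$ then approaches a sum of two plane waves, and it does so in $C^1$ by interior elliptic estimates. Hence $a_-\to f$ uniformly. Theorems~\ref{thm:small} and \ref{thm:non} therefore settle the small data problem for \eqref{power} for every odd $p\geq3$: such expansions exist for all small smooth $f$ exactly when $(n,p)\ne(2,3)$.
\end{rem}

\begin{rem}
We do not prove uniqueness for large data, and we do not treat large data in the focusing case. In Theorem~\ref{thm:large} we leave open existence for $n=2$, $3<p\le5$, and the equality $\|b\|=\|f\|$ for $1<\sigma\le2$. For the polynomial nonlinearities of Theorem~\ref{thm:small}, the only pair that our results do not decide is $(n,p)=(3,2)$.
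\end{rem}

\subsection{Strategy of the proof}

For large data we cut off the nonlinearity outside a large ball. The outgoing flux equals the incoming flux, so the boundary term in the Morawetz identity is known in advance. This gives the bound in Theorem~\ref{thm:large}(i) uniformly in the cutoff, and Schaefer's theorem solves the truncated problem.

The difficulty is to keep the incoming data when the cutoff is removed. For this we need $r^{-(n-1)/2}|u|^p$ to be integrable at infinity, uniformly in the cutoff. In dimensions two and three the Morawetz bound is too weak, and we use a second estimate, quadratic in the stress tensor, which controls $\int|u|^8$. The limit then has the right incoming amplitude in the weak sense, and the sharp constant in the Morawetz bound upgrades this to convergence in mean. The $L^8$ estimate also shows that $u\to0$ at infinity. When $\sigma>2$, this starts an induction on scales that leads to the outgoing asymptotics.

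For small data, the condition $\sigma>2$ arises in \cite{GHSZ} because the nonlinear term is required to be regular under $r(D_r-\lambda)$, which costs one power of $r$. We do not require this regularity. Instead we recover pointwise bounds on the solution from the differential equation for its amplitudes.

\subsection{Previous literature}

Guti\'errez \cite{Gut} solved the cubic equation on $\RR^3$ and $\RR^4$ for small $f\in L^2$. Mandel \cite{Man} extended her method to construct small real solutions on $\RR^n$ for $\sigma>2n/(n+1)$. Gell-Redman, Hassell and Shapiro \cite{GHS} removed the loss of derivatives in \cite{GHSZ}. They proved \eqref{expansion} with $b\in H^k$ for small $f\in H^k$, assuming $\sigma>2$ and $k>\max(1,\frac{n-1}2)$, for a somewhat larger class of potentials than ours. Compared with their result, Theorem~\ref{thm:small} adds the pairs $(n,p)=(2,4),(2,5),(3,3),(4,2),(5,2)$ and makes the regularity assumption independent of the dimension.

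The closest work on large data is that of Chen, Ev\'equoz and Weth \cite{CEW}, who applied topological fixed point theory to this problem. They allow any bounded incident wave. For superlinear defocusing equations, however, their existence theorem for arbitrary data requires a Sobolev subcritical power and a coefficient whose support has diameter at most $C_n/\lambda$. Large real solutions, without prescribed incoming data, were found by Ev\'equoz and Weth \cite{EW}.

Several of our ideas come from elsewhere. The multiplier argument in Section~\ref{sec:morrey} is of the kind used by Perthame and Vega \cite{PeV} for the linear equation. The use of weak compactness and a conservation law to reach the whole short-range regime is due to Nakanishi \cite{Nak} for the time-dependent Schr\"odinger equation. Holmer and Tzirakis \cite{HT} combined it with interaction Morawetz estimates, for which see \cite{CKSTT,CGT,PlV}. Our stationary version of those estimates is also related to Serre's determinant inequalities for divergence-free positive tensors \cite{Ser}. Theorem~\ref{thm:non} adapts the argument of Strauss and Barab \cite{Bar}.

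\subsection{Outline of this paper}

Section~\ref{sec:linear} contains the linear theory and Section~\ref{sec:apriori} the a priori estimates. The three theorems are proved in Sections~\ref{sec:large}, \ref{sec:small} and \ref{sec:non}. By rescaling we take $\lambda=1$ from now on, and $\alpha=-1$ in Theorem~\ref{thm:large}. We write $B_R=B(0,R)$ and $\cN(w)=|w|^{p-1}w$.

\section{Linear theory}\label{sec:linear}

\subsection{The amplitudes}

On $\RR^n\setminus\{0\}$ the operator $L=r^{(n-1)/2}(\Delta-1)r^{-(n-1)/2}$ has the form
\begin{equation}\label{L}
L=-\partial_r^2-1+r^{-2}A,
\end{equation}
with $A=\Delta_{\Sph}+(n-1)(n-3)/4$. Differentiating \eqref{amp} gives
\begin{equation}\label{ode}
\partial_ra_\pm=\mp\tfrac i2e^{\mp ir}\big(r^{-2}Av-Lv\big).
\end{equation}
Also $\|a_+\|^2-\|a_-\|^2=\Im\int_{|z|=r}\overline u\,\partial_ru$. This vanishes if $\overline u\Delta u$ is real, in which case
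\begin{equation}\label{flux}
\|a_+(r)\|^2=\|a_-(r)\|^2=\tfrac14\big(\|v(r)\|^2+\|\partial_rv(r)\|^2\big).
\end{equation}

\subsection{The free resolvent}

We recall some standard facts, valid for $n\ge2$. Put $q=2(n+1)/(n-1)$. The linear eigenfunction with incoming data $f\in L^2(\Sph)$ is the Herglotz wave $\cP f(z)=c_n\int e^{-iz\cdot\omega}f(\omega)\,d\omega$. By the Stein--Tomas and Agmon--H\"ormander estimates \cite{Tom,AH},
\begin{equation}\label{poisson}
\|\cP f\|_{L^q}^2+\sup_{z,\ R\ge1}\frac1R\int_{B(z,R)}\big(|\cP f|^2+|\nabla\cP f|^2\big)\le C\|f\|^2 .
\end{equation}
By stationary phase and density, the amplitude $a_+$ of $\cP f$ converges in mean, and the tangential gradient satisfies $\int_{B_R}|\nabla_{\rm tan}\cP f|^2=o(R)$.

The outgoing resolvent $\cR=(\Delta-(1+i0)^2)^{-1}$ is convolution with a radial, locally integrable function which is $O(r^{-(n-1)/2})$ at infinity. It satisfies $\cR(\Delta-1)w=w$ for $w\in C_c^2$. If $F$ is bounded and compactly supported, then $\cR F=r^{-(n-1)/2}e^{ir}(b_F+O(r^{-1}))$ with $b_F$ smooth, and this expansion may be differentiated. Finally,
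\begin{equation}\label{krs}
\|\cR F\|_{L^q}+\sup_{z,\ R\ge1}R^{-1/2}\|\cR F\|_{L^2(B(z,R))}\le C\|F\|_{L^{q'}} .
\end{equation}
These are the estimates of Kenig--Ruiz--Sogge and Ruiz--Vega; see \cite{KRS}, and \cite{IS} or \cite[Section 2]{Man} for all $n\geq2$. By duality,
\begin{equation}\label{dual}
\|\cR F\|_{L^q}\le CR^{1/2}\|F\|_{L^2}\quad\text{if }\supp F\subset B(z,R),\ R\ge1.
\end{equation}

\subsection{Angular regularity on asymptotically conic manifolds}\label{sec:conic}

This subsection is used only for Theorem~\ref{thm:small}. Extend $r$ to a smooth positive function on $M^\circ$, and fix a metric $g_c$ on $M^\circ$ equal to the cylindrical metric $dr^2+h(0)$ on the end. Define $J>0$ by $d\mathrm{vol}_g=J^2d\mathrm{vol}_{g_c}$. Then $r^{-(n-1)/2}J$ is smooth on $M$ and equal to $1$ on $Y$. Put
\[
v=Ju,\qquad L=J(\Delta_g+V-1)J^{-1}.
\]
The operator $L$ is symmetric on $L^2(g_c)$. On the end it has the form \eqref{L}, where now $A=A(1/r)$ is a smooth family of self-adjoint second order elliptic operators on $Y$, bounded below. We define $a_\pm$ by \eqref{amp}, so that \eqref{ode} still holds.

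Let $\cC=e^{-ir}C^\infty(M)+e^{ir}C^\infty(M)$. For $v\in\cC$ we have $Lv\in r^{-2}\cC$, and $a_-$, $a_+$ have smooth limits, which we denote by $f$, $b$. Put $\|v\|_{j,\ell}=\|r^\ell v\|_{H^j(g_c)}$ and fix $0<\epsilon<1/4$. We use the following two results of Melrose \cite{Mel}; see also \cite{HV,GHSZ}.
\begin{itemize}
\item[(M1)] For $F\in C_c^\infty(M^\circ)$ there is $v\in e^{-ir}C^\infty(M)$ with $Lv=F$ and $\|v\|_{0,-1/2-\epsilon}\le C\|F\|_{0,1/2+\epsilon}$.
\item[(M2)] For $f\in C^\infty(Y)$ there is $v\in\cC$ with $Lv=0$ and $a_-\to f$.
\end{itemize}

Let $\bD v$ be the list consisting of $v$ and its derivatives of order one and two along a finite generating set of scattering vector fields. Fix an integer $k\ge2$ and set
\[
[v]_\ell=\sum_{i=0}^{n+2}\|v\|_{k+i,\ell-i},\qquad \cY=\{F:[F]_{1/2+\epsilon}<\infty\}.
\]

\begin{prop}\label{prop:linear}
Let $v\in\cC$ and $K=\|f\|_{H^k(Y)}+[Lv]_{1/2+\epsilon}$. Then
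\begin{gather}
[\bD v]_{-1/2-\epsilon}+\|b\|_{H^k}\le CK,\label{lin1}\\
|\bD v|\le CKr^{2\epsilon+(n/2-k)_+},\label{lin2}\\
\|a_-(r)-f\|_{H^{k-2}}+\|a_+(r)-b\|_{H^{k-2}}\le CKr^{-\epsilon}.\label{lin3}
\end{gather}
\end{prop}

\begin{proof}
For $v,\tilde v\in\cC$, Green's formula reads
\[
\ang{Lv,\tilde v}-\ang{v,L\tilde v}=2i\big(\ang{f,\tilde f}-\ang{b,\tilde b}\big).
\]
Given $\tilde F\in C_c^\infty$, take $\tilde v$ from (M1), so that $\tilde b=0$. The formula for the pair $(\tilde v,\tilde v)$ gives $\|\tilde f\|\le C\|\tilde F\|_{0,1/2+\epsilon}$. The formula for $(v,\tilde v)$ then bounds $\ang{v,\tilde F}$, and that for $(v,v)$ bounds $b$. We obtain
\begin{equation}\label{base}
\|v\|_{0,-1/2-\epsilon}+\|b\|\le C\big(\|f\|+\|Lv\|_{0,1/2+\epsilon}\big).
\end{equation}

Next, for all integers $j\ge0$ and all $\ell<-1/2$,
\begin{equation}\label{ell}
\|\bD v\|_{j,\ell}\le C\big(\|Lv\|_{j,\ell}+\|v\|_{j,\ell}\big).
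\end{equation}
For $j=0$ this is the interior elliptic estimate summed over unit balls of $g$. The general case follows by induction, because the commutator of $\partial_r$ or $\partial_y$ with $L$, or with a component of $\bD$, is a $C^\infty(M)$-combination of components of $\bD$.

Let $\Lambda=\theta(r)(A(1/r)+C_0)^{k/2}$, where $A+C_0\geq1$ and $\theta$ is supported in the end and equals $1$ for large $r$. A derivative of $v$ of order $j$ which contains $\partial_r$, or is taken on a compact set, is controlled by $\|\bD v\|_{j-1,\ell}$. Purely angular derivatives of order at most $k$ are controlled by $\Lambda v$ for large $r$. Thus \eqref{ell} and induction give
\[
\|\bD v\|_{k,\ell}\le C\big(\|Lv\|_{k,\ell}+\|v\|_{0,\ell}+\|\Lambda v\|_{0,\ell}\big).
\]
Now $\Lambda v\in\cC$, and its data are $(A(0)+C_0)^{k/2}$ applied to $f$ and $b$. Moreover $[L,\Lambda]=-2\Lambda'\partial_r-\Lambda''$, where the $r$-derivatives $\Lambda',\Lambda''$ are $O(r^{-2})$ as maps $H^k(Y)\to L^2(Y)$. Applying \eqref{base} to $v$ and $\Lambda v$, we find
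\[
\|\bD v\|_{k,-1/2-\epsilon}+\|b\|_{H^k}\le CK+C\|\bD v\|_{k,-3/2+\epsilon}.
\]
Outside a large compact set the last term is absorbed by the left side. On that set it is at most $CK$, by interior regularity and \eqref{base}. Since $\|v\|_{j+1,\ell-1}\le C\|\bD v\|_{j,\ell}$, repeated use of \eqref{ell} now gives \eqref{lin1}. Integrating \eqref{ode} from $r$ to $\infty$ and using Cauchy--Schwarz gives \eqref{lin3}.

For \eqref{lin2}, let $I=[R,2R]$ with $R$ large, and let $s\in[k,k+n+2]$ be an integer. We have $\|r^{-2}Av\|_{H^{s-1}(Y)}\le Cr^{-1}\|\bD v\|_{H^s(Y)}$. Hence, by \eqref{ode} and \eqref{lin1},
\[
\sup_I\|a_\pm\|_{H^{s-1/2}}^2\le C\Big(R^{-1}\|a_\pm\|^2_{L^2(I;H^s)}+R\|\partial_ra_\pm\|^2_{L^2(I;H^{s-1})}\Big)\le CK^2R^{2(\epsilon+s-k)} .
\]
So $v$ and $\partial_rv$ are $O(Kr^{\epsilon+s-k})$ in $H^{s-1/2}(Y)$. The same is true of $Lv$ by the trace theorem, and interpolation extends these bounds to real $s$ in the same range. Using \eqref{L} to express $\partial_r^2v$, we get the same bound for $\bD v$ when $k\le s\le k+n$. Take $s=\max(k,n/2)+\epsilon$ and apply Sobolev embedding on $Y$. On compact sets \eqref{lin2} follows directly from \eqref{lin1}.
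\end{proof}

By (M1) and (M2), for $f\in C^\infty(Y)$ and $F\in C_c^\infty(M^\circ)$ there is $v=\cS(f,F)\in\cC$ with $Lv=F$ and $a_-\to f$. It is unique by \eqref{lin1}. By density, $\cS$ extends to $H^k(Y)\times\cY$, and \eqref{lin1}--\eqref{lin3} persist. The extension is injective, since $v$ determines $f$ and $F$. We let $\cX$ be its range, a Banach space with norm $K$.

\section{A priori estimates for the defocusing equation}\label{sec:apriori}

\subsection{The stress tensor}

Let $Q$ be smooth with $0\le Q\le1$, and let $u\in C^2(\RR^n)$ solve
\begin{equation}\label{Qeq}
(\Delta-1)u+Q\,\cN(u)=0 .
\end{equation}
Put $\rho=|u|^2$, $\mathsf e=\rho+|\nabla u|^2$, $W=|u|^{p+1}/(p+1)$ and $G=QW$. Multiplying \eqref{Qeq} by $\overline u$ gives
\begin{equation}\label{rho}
\rho=|\nabla u|^2+(p+1)G+\tfrac12\Delta\rho .
\end{equation}
In particular $\rho(z)e^{\sqrt2t}$ is subharmonic in $(z,t)\in\RR^{n+1}$, so
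\begin{equation}\label{sub}
\rho(z)\le C\int_{B(z,1)}\rho .
\end{equation}
Define the real symmetric tensors
\[
T=\Re(\nabla u\otimes\nabla\overline u)+\big(\tfrac12\rho-\tfrac12|\nabla u|^2-G\big)I,\qquad S=\Re(\nabla u\otimes\nabla\overline u)+\tfrac{p-1}2\,G\,I .
\]
From \eqref{Qeq} and \eqref{rho},
\begin{equation}\label{T}
\Div T=-W\nabla Q,\qquad T=S+\tfrac14(\Delta\rho)I,\qquad S\ge\tfrac{p-1}2\,G\,I\ge0 .
\end{equation}

Fix a smooth nonincreasing function $\chi$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\kappa=\int_0^\infty\chi$ and $\chi_R(z)=\chi(|z|/R)$.

\subsection{A Morawetz estimate}\label{sec:morrey}

\begin{prop}\label{prop:morrey}
There are $R_0\geq1$ and $C$, depending only on $n$ and $p$, with the following property. Let $Q=t\chi_j$ with $0\le t\le1$ and $j\ge R_0$, let $f\in L^2(\Sph)$, and let $u$ be a continuous solution of $u=\cP f-\cR(Q\cN(u))$. Then
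\begin{gather}
\sup\rho+\sup_{z,\ R\ge1}\frac1R\int_{B(z,R)}\mathsf e\le C\|f\|^2,\label{morrey}\\
\frac1R\int\chi_R|\nabla u|^2\le(2\kappa+CR^{-2})\|f\|^2\qquad\text{for }R\ge R_0.\label{sharp}
\end{gather}
\end{prop}

\begin{proof}
By elliptic regularity, $u$ is a $C^2$ solution of \eqref{Qeq}. Since $Q$ has compact support, Section~\ref{sec:linear} shows that $u$ has incoming data $f$, that $\int_{B_R}|\nabla_{\rm tan}u|^2=o(R)$, and that
\[
\mathfrak M=\sup_{z,\ R\ge R_0}\frac1R\int_{B(z,R)}\rho<\infty .
\]
Define $\phi_1$ by $\phi_1''=\chi$ and $\phi_1(0)=\phi_1'(0)=0$. For $z_0\in\RR^n$ and $R\ge R_0$, the smooth function $\phi(z)=R\phi_1(|z-z_0|/R)$ satisfies
\[
|\nabla\phi|\le\kappa,\qquad D^2\phi\ge R^{-1}\chi_R(z-z_0)I,\qquad|\Delta^2\phi|\le C(R+|z-z_0|)^{-3}.
\]
Integrate the identity $\Div(T\nabla\phi)=T:D^2\phi-W\nabla Q\cdot\nabla\phi$ against $\chi_{R'}$ and let $R'\to\infty$. For large $r$ we have $\nabla\phi=\kappa\omega+O(1/r)$ and
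\[
T\omega\cdot\omega=\tfrac12\big(\rho+|\partial_ru|^2-|\nabla_{\rm tan}u|^2\big).
\]
By \eqref{flux}, therefore, $-\int T\nabla\phi\cdot\nabla\chi_{R'}\to2\kappa\|f\|^2$. Using \eqref{T} and integrating by parts in the term containing $\Delta\rho$, we obtain
\begin{equation}\label{mor}
\int S:D^2\phi-\int W\nabla Q\cdot\nabla\phi=2\kappa\|f\|^2+\frac14\int\rho\,\Delta^2\phi\le2\kappa\|f\|^2+C\mathfrak MR^{-2}.
\end{equation}

When $z_0=0$, both terms on the left, with their signs, are nonnegative. If also $R=R_0$, then $-\nabla Q\cdot\nabla\phi\ge|\nabla Q|$. Hence $\int W|\nabla Q|\le2\kappa\|f\|^2+C\mathfrak MR_0^{-2}$. Inserting this into \eqref{mor} gives, for every $z_0$ and $R\ge R_0$,
\[
\frac1R\int\chi_R(z-z_0)\big(|\nabla u|^2+G\big)\,dz\le C\|f\|^2+C\mathfrak MR_0^{-2}.
\]
Integrating \eqref{rho} against $\chi_R(z-z_0)$ now yields $\mathfrak M\le C\|f\|^2+C\mathfrak MR_0^{-2}$, with $C$ independent of $R_0$. For $R_0$ large it follows that $\mathfrak M\le C\|f\|^2$. Together with \eqref{sub} this proves \eqref{morrey}, and \eqref{mor} with $z_0=0$ gives \eqref{sharp}.
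\end{proof}

\subsection{An interaction Morawetz estimate}

For a Schwartz field $U$ of real symmetric matrices, define
\[
\cQ(U)=\Re\int|\zeta|^{-n}\Big((\widehat U\zeta\cdot\zeta)\,\overline{\tr\widehat U}-|\widehat U\zeta|^2\Big)\,d\zeta .
\]

\begin{lemma}\label{lem:pos}
If $U\ge hI$ with $h\ge0$ a Schwartz function, then
\[
\cQ(U)\ge\cQ(hI)=(n-1)\int|\zeta|^{2-n}|\widehat h|^2\,d\zeta .
\]
\end{lemma}

\begin{proof}
The equality is immediate. If $n=2$, computing in an orthonormal frame whose first vector is $\zeta/|\zeta|$ shows that the real part of the integrand equals the rotation invariant expression $\Re(\widehat U_{11}\overline{\widehat U_{22}})-|\widehat U_{12}|^2$. So $\cQ(U)=(2\pi)^2\int\det U$, and the claim follows.

For $n\ge3$ it suffices to show that the symmetric bilinear form associated with $\cQ$ is nonnegative on pairs $U,U'\ge0$. The function $\zeta_j\zeta_l|\zeta|^{-n}$ is a positive multiple of the Fourier transform of the locally integrable function
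\[
H_{jl}(z)=\partial_j\partial_l\log|z|=|z|^{-2}\big(\delta_{jl}-2z_jz_l/|z|^2\big).
\]
The bilinear form is therefore a positive multiple of
\[
\iint H(z-z'):\Big(\tfrac12U(z)\tr U'(z')+\tfrac12U'(z')\tr U(z)-U(z)U'(z')\Big)\,dz\,dz' .
\]
Suppose that $U(z)=\xi\otimes\xi$ and $U'(z')=\eta\otimes\eta$, and put $\theta=(z-z')/|z-z'|$. Then the integrand is $|z-z'|^{-2}$ times
\[
|\xi|^2|\eta|^2-(\xi\cdot\eta)^2-(\xi\cdot\theta)^2|\eta|^2-(\eta\cdot\theta)^2|\xi|^2+2(\xi\cdot\eta)(\xi\cdot\theta)(\eta\cdot\theta).
\]
This is the Gram determinant of $\xi,\eta,\theta$, so it is nonnegative. Every nonnegative matrix is a sum of matrices $\xi\otimes\xi$, which completes the proof.
\end{proof}

\begin{prop}\label{prop:inter}
Let $u$ solve \eqref{Qeq} with $|\nabla Q|\le\mu$, and suppose that the left side of \eqref{morrey} is at most $K$. If $R\ge2$ and $\mu R\le K$, then
\[
\int_{B_{R/2}}|u|^8\le C(1+\mu R\log R),\qquad C=C(n,p,K).
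\]
In particular, $u\in L^8(\RR^n)$ if $Q\equiv1$.
\end{prop}

\begin{proof}
We work in the region $|\zeta|\le1$, and write $\cO$ for any function there such that
\begin{equation}\label{O}
\int_{|\zeta|\le t}|\cO|^2\,d\zeta\le Ct^nR\min(R,t^{-1}),\qquad0<t\le1 .
\end{equation}
If $h$ is supported in $\overline{B_{2R}}$ and $|h|\le C\mathsf e$, then $\widehat h=\cO$. Indeed
\[
\int e^{-|\zeta|^2/t^2}|\widehat h|^2\,d\zeta\le Ct^n\iint|h(z)||h(z')|e^{-t^2|z-z'|^2/4}\,dz'\,dz,
\]
and by hypothesis the inner integral is at most $C\min(R,t^{-1})$, while $\int|h|\le CR$.

Since $u$ is bounded, each of $T$, $S$, $W$, $\rho$ and $\nabla\rho$ is bounded by $C\mathsf e$. By \eqref{T},
\begin{align*}
\Div(\chi_RT)&=T\nabla\chi_R-\chi_RW\nabla Q,\\
\Div\Div(\chi_RT)&=T:D^2\chi_R-W\nabla Q\cdot\nabla\chi_R-\Div(\chi_RW\nabla Q).
\end{align*}
The Fourier transforms of these two expressions are $R^{-1}\cO$ and $(R^{-2}+\mu|\zeta|)\cO$. Let $\mathsf S,\varrho,\mathsf G$ be the Fourier transforms of $\chi_RS,\chi_R\rho,\chi_RG$. The transform of $\chi_R\Delta\rho$ is $|\zeta|^2\varrho+R^{-1}\cO$. Hence \eqref{T} and \eqref{rho} give
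\begin{align*}
\mathsf S\zeta&=-\tfrac14|\zeta|^2\varrho\,\zeta+R^{-1}\cO,\\
\mathsf S\zeta\cdot\zeta&=-\tfrac14|\zeta|^4\varrho+\big(R^{-2}+\mu|\zeta|+R^{-1}|\zeta|^2\big)\cO,\\
\tr\mathsf S&=\big(1-\tfrac12|\zeta|^2\big)\varrho+c_1\mathsf G+R^{-1}\cO,
\end{align*}
where $c_1=n(p-1)/2-(p+1)$. Consequently
\begin{equation}\label{bracket}
\Re\Big((\mathsf S\zeta\cdot\zeta)\overline{\tr\mathsf S}-|\mathsf S\zeta|^2\Big)=-\tfrac14|\zeta|^4\big(1-\tfrac14|\zeta|^2\big)|\varrho|^2-\tfrac{c_1}4|\zeta|^4\Re(\varrho\overline{\mathsf G})+E,
\end{equation}
with $|E|\le(R^{-2}+\mu|\zeta|+R^{-1}|\zeta|^2)|\cO|^2$. We also have $|E|\le|\zeta|^2|\cO|^2$, because every other term in \eqref{bracket} obeys this bound. By \eqref{O}, the integral of $|\zeta|^{-n}|E|$ over $t/2\le|\zeta|\le t$ is at most $Ct^2R^2$ if $t\le1/R$, and at most $C((Rt)^{-1}+\mu R+t)$ if $1/R\le t\le1$. Summing over dyadic $t$,
\[
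\int_{|\zeta|\le1}|\zeta|^{-n}|E|\,d\zeta\le C(1+\mu R\log R).
\]

Choose a Schwartz function $\psi\ge0$, positive on $\overline{B_1}$, with $\widehat\psi$ supported in $|\zeta|\le\delta_0\le1$. Apply Lemma~\ref{lem:pos} with $U=\psi*(\chi_RS)$ and $h=\frac{p-1}2\psi*(\chi_RG)$. In view of \eqref{bracket}, this gives
\[
\int|\zeta|^{-n}|\widehat\psi|^2\Big(\tfrac3{16}|\zeta|^4|\varrho|^2+\tfrac{(n-1)(p-1)^2}4|\zeta|^2|\mathsf G|^2-\tfrac{|c_1|}4|\zeta|^4|\varrho||\mathsf G|\Big)d\zeta\le C(1+\mu R\log R).
\]
On the support of $\widehat\psi$ we have $2|\zeta|^4|\varrho||\mathsf G|\le\delta_0(|\zeta|^4|\varrho|^2+|\zeta|^2|\mathsf G|^2)$. So the negative term is absorbed if $\delta_0=\delta_0(n,p)$ is small. Since $|\zeta|^2\le|\zeta|^{4-n}$ there, the function $\tilde\rho=\psi*(\chi_R\rho)$ satisfies
\[
\|\nabla\tilde\rho\|_{L^2}^2\le C(1+\mu R\log R).
\]

We conclude by Hedberg's argument \cite{Hed}. The average of $\tilde\rho$ over any ball of radius $\ell$ is at most $C\min(1,\ell^{1-n})\le C/\ell$. If $\mathcal M$ denotes the Hardy--Littlewood maximal operator, it follows that $\tilde\rho\le C\ell\,\mathcal M|\nabla\tilde\rho|+C/\ell$ for all $\ell>0$. Optimizing in $\ell$ gives $\tilde\rho^2\le C\mathcal M|\nabla\tilde\rho|$, and so $\int\tilde\rho^4\le C\|\nabla\tilde\rho\|_{L^2}^2$. Finally, $\rho\le C\tilde\rho$ on $B_{R/2}$ by \eqref{sub}.
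\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

In this section constants may depend on $f$, but not on the truncation parameter $j$.

\subsection{Construction of the solution}

Fix $j\ge R_0$. The map $\Phi(w)=\cP f-\cR(\chi_j\cN(w))$ is continuous and compact on $C(\overline{B_{2j}})$. If $w=t\Phi(w)$ with $0\le t\le1$, then Proposition~\ref{prop:morrey}, with data $tf$ and $Q=t\chi_j$, gives $\sup|w|\le C\|f\|$. By Schaefer's theorem $\Phi$ has a fixed point. It extends to a solution on $\RR^n$ of
\begin{equation}\label{uj}
u_j=\cP f-\cR(\chi_j\cN(u_j)).
\end{equation}

The $u_j$ satisfy \eqref{morrey} and \eqref{sharp}. By interior elliptic estimates, a subsequence converges in $C^1_{\rm loc}$ to a $C^2$ solution $u$ of \eqref{power}, which satisfies the same bounds. This proves the inequality in (i). By Proposition~\ref{prop:inter}, $u\in L^8$, and then \eqref{sub} gives
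\begin{equation}\label{decay}
u(z)\to0\quad\text{as }|z|\to\infty .
\end{equation}

\subsection{Incoming boundary data}

We claim that for some $\delta\in(0,1)$,
\begin{equation}\label{tail}
\int_{B_R}\chi_j|u_j|^p\le CR^{(n-1)/2-\delta},\qquad R\ge2 .
\end{equation}
If $p\le2$, H\"older's inequality and \eqref{morrey} bound the left side by
\[
CR^{p/2}R^{n(1-p/2)}=CR^{(n+1)/2-\sigma},
\]
which suffices because $\sigma>1$. If $p>2$, apply Proposition~\ref{prop:inter} with $\mu=C/j$ and radii up to $4j$. It gives $\int_{B_R}\chi_j|u_j|^8\le C\log R$ for all $R\ge2$. By H\"older's inequality and \eqref{morrey}, the left side of \eqref{tail} is then at most $CR^{(8-p)_+/6}\log R$. The exponent is less than $(n-1)/2$ if $n\ge3$, or if $n=2$ and $p>5$. This proves the claim.

Summing \eqref{tail} over dyadic annuli,
\begin{equation}\label{tail2}
\int_{|z|\ge R}|z|^{-(n-1)/2}\chi_j|u_j|^p\,dz\le CR^{-\delta}.
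\end{equation}
We may therefore pass to the limit in \eqref{uj}, and obtain
\begin{equation}\label{inteq}
u=\cP f-\cR\,\cN(u)
\end{equation}
with an absolutely convergent convolution.

Let $a_{\pm,j}$ be the amplitudes of $u_j$, and let $h\in C^\infty(\Sph)$. Pair \eqref{ode} with $h$, move $A$ onto $h$, and use \eqref{morrey} and \eqref{tail2}. This gives
\[
|\ang{a_{\pm,j}(r')-a_{\pm,j}(r),h}|\le C_hr^{-\delta},\qquad r'\ge r\ge2 .
\]
Since $a_{-,j}\to f$ in mean, it follows that $|\ang{a_{-,j}(r)-f,h}|\le C_hr^{-\delta}$. Both estimates pass to the limit in $j$. So $a_-(r)\to f$ as distributions, and $a_+(r)$ has a distributional limit $b$.

We now upgrade the convergence of $a_-$. By \eqref{morrey} and \eqref{decay}, $\int\chi_R|u|^{p+1}=o(R)$. Thus \eqref{rho} gives $\int\chi_R\rho=\int\chi_R|\nabla u|^2+o(R)$. From \eqref{flux} and \eqref{sharp} we deduce
\[
\frac1R\int_1^\infty\chi(r/R)\|a_-(r)\|^2\,dr=\frac1{4R}\int\chi_R\big(\rho+|\partial_ru|^2\big)+o(1)\le\kappa\|f\|^2+o(1).
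\]
On the other hand, $R^{-1}\int_1^\infty\chi(r/R)\ang{a_-(r),h}\,dr\to\kappa\ang{f,h}$ for smooth $h$. By the last bound this extends to all $h\in L^2$, and in particular to $h=f$. Expanding the square, we find
\[
\frac1R\int_1^\infty\chi(r/R)\|a_-(r)-f\|^2\,dr\to0 .
\]
So $u$ has incoming data $f$. Averaging the inequality $|\ang{a_+(r),h}|\le\|a_-(r)\|\|h\|$ in $r$ shows that $b\in L^2$ and $\|b\|\le\|f\|$. This completes the proof of (i).

\subsection{Outgoing boundary data}

Assume that $\sigma>2$, or equivalently $p>q-1$. We first prove that $u\in L^q$.

Let $\theta$ be a function $\chi_\ell(\cdot-z)$ with $\ell\ge1$, or the difference of two such functions. Then
\[
\theta u=\cR\big([\Delta,\theta]u\big)-\cR\big(\theta\cN(u)\big).
\]
By \eqref{morrey}, $[\Delta,\chi_\ell(\cdot-z)]u$ has $L^2$ norm at most $C\ell^{-1/2}$. Apply \eqref{dual} to the commutator terms and \eqref{krs} to the nonlinear term. Since $(q-1)q'=q$, we obtain
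\begin{equation}\label{loc}
\|\theta u\|_{L^q}\le C_0+C_0\,\eta\,\|u\|_{L^q(\supp\theta)}^{q-1}\qquad\text{if }|u|^{p-q+1}\le\eta\text{ on }\supp\theta .
\end{equation}
Here $C_0$ is independent of $\theta$ and $\eta$. We enlarge it so that it also bounds the $L^q$ norm of $u$ on every unit ball. Given a small $\eta>0$, use \eqref{decay} to choose an integer $m_0\ge2$ such that $|u|^{p-q+1}\le\eta$ on $\Omega=\{|z|\ge2^{m_0}\}$. The constants $C_n$ and $C_1$ below do not depend on $\eta$ or $m_0$.

For $m\ge0$ let
\[
X_m=\sup\big\{\|u\|_{L^q(B(z,2^m))}:B(z,2^{m+2})\subset\Omega\big\}.
\]
Then $X_0\le C_0$. If $m\geq1$ and $B(z,2^{m+2})\subset\Omega$, cover $B(z,2^{m+1})$ by $C_n$ balls of radius $2^{m-1}$ with centres in it. These balls are admissible for $X_{m-1}$, so \eqref{loc} gives
\[
X_m\le C_0+C_0\eta(C_nX_{m-1})^{q-1}.
\]
For small $\eta$, induction shows that $X_m\le2C_0$ for all $m$. Covering by balls of radius $2^{m-3}$, we see that the $L^q$ norm of $u$ on each annulus $2^m\le|z|\le2^{m+1}$ with $m>m_0$ is at most a constant $C_1$.

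Now let $Y_m$ be the $L^q$ norm of $u$ on $2^{m_0+2}\le|z|\le2^m$, so that $Y_{m_0+2}=0$. Taking $\theta=\chi_{2^m}-\chi_{2^{m_0+1}}$ in \eqref{loc} gives
\[
Y_m\le C_0+C_0\eta(Y_{m-1}+3C_1)^{q-1},\qquad m\ge m_0+3 .
\]
For small $\eta$, a second induction shows that $Y_m\le2C_0$ for all $m$. Hence $u\in L^q$.

As $u$ is bounded, $\cN(u)\in L^{q'}$. Approximate $\cN(u)$ in $L^{q'}$ by its truncations to balls. By \eqref{krs}, the corresponding outgoing coefficients form a Cauchy sequence in $L^2(\Sph)$, and \eqref{inteq} shows that
\[
v-e^{-ir}f-e^{ir}\tilde b\to0\quad\text{in mean}
\]
for some $\tilde b\in L^2$. Since $a_-\to f$ in mean, \eqref{amp} gives $a_+\to\tilde b$ in mean. Thus $\tilde b=b$, and $\|b\|=\|f\|$ by \eqref{flux}. This proves (ii).

\subsection{Regularity}

Under the hypotheses of (iii), $\cN$ is a polynomial and $u$ is smooth. We claim that for every product $Z$ of at most $k$ rotation vector fields,
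\begin{equation}\label{Z}
Zu\in L^q\cap L^\infty,\qquad Z\cN(u)\in L^{q'},\qquad Zu=\cP Zf-\cR Z\cN(u).
\end{equation}
This has been proved for the empty product. Assume it for products of length at most $l<k$, and let $Z$ have length $l$. Let $\Gamma$ be a rotation field with flow $\tau_t$, and put $\delta_t=(\tau_t^*-1)/t$. Rotations commute with $\cP$ and $\cR$, so by \eqref{poisson} and \eqref{krs},
\[
\|\delta_tZu\|_{L^q}\le C\|f\|_{H^k}+C\|\delta_tZ\cN(u)\|_{L^{q'}} .
\]
By the Leibniz rule, $\delta_tZ\cN(u)$ is a sum of products of $p$ factors. Up to conjugation and rotation, one factor is $\delta_tZ'u$ and the others have the form $Z''u$, where the lengths of all the products $Z',Z''$ add up to $l$. Put $s=(p-1)(n+1)/2$, so that $s>q$ and $1/q'=1/q+(p-1)/s$. The factors $Z''u$ lie in $L^s$.

If $Z'$ has length less than $l$, then $\|\delta_tZ'u\|_{L^q}\le\|\Gamma Z'u\|_{L^q}$, and the product is bounded in $L^{q'}$ uniformly in $t$. Otherwise $Z'=Z$ and the other factors are undifferentiated. For any $R$, the norm of such a product is at most
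\[
C_R+\|u\|^{p-1}_{L^s(|z|>R)}\|\delta_tZu\|_{L^q}.
\]
For large $R$ the last term can be absorbed. So $\delta_tZu$ is bounded in $L^q$, and $w=\Gamma Zu\in L^q$. H\"older's inequality now gives $\Gamma Z\cN(u)\in L^{q'}$, and letting $t\to0$ gives the identity in \eqref{Z} for $\Gamma Z$. Finally $|\Delta w|\le C(|w|+1)$, so $w$ is bounded by local elliptic estimates. This proves \eqref{Z}.

From \eqref{Z}, \eqref{poisson} and \eqref{krs} we get
\begin{equation}\label{Hk}
\int_1^R\|v(r)\|^2_{H^k}\,dr\le CR .
\end{equation}
The averages $R^{-1}\int_R^{2R}e^{-ir}v\,dr$ are thus bounded in $H^k$. They converge to $b$ in $L^2$, so $b\in H^k$.

Let $\nu(r)=\sup_{|z|=r}|u|$. By \eqref{Z} and the embedding $W^{k,q}(\Sph)\subset L^\infty$, we have $\int_1^\infty\nu^qr^{n-1}dr<\infty$. With $d=\min(p-1,q)$, H\"older's inequality gives
\[
\int_R^{2R}\nu^{p-1}\,dr\le CR^{1-nd/q},\qquad\text{where}\quad\frac{nd}q=\min\Big(\frac{n\sigma}{n+1},n\Big)>1 .
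\]
By \eqref{ode} and the Moser product inequality on the sphere,
\[
\|\partial_ra_\pm\|_{H^{k-2}}\le Cr^{-2}\|v\|_{H^k}+C\nu^{p-1}\big(\|a_+\|_{H^{k-2}}+\|a_-\|_{H^{k-2}}\big).
\]
Both $r^{-2}\|v\|_{H^k}$ and $\nu^{p-1}$ have integral $O(R^{-\epsilon})$ over $[R,\infty)$ for some $\epsilon>0$, the first by \eqref{Hk}. By Gronwall's inequality, $a_\pm$ are bounded in $H^{k-2}$, and they converge there at the rate $r^{-\epsilon}$. This is \eqref{expansion}. \qed

\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

We use the notation of Section~\ref{sec:conic}. Let $\gamma=\min(\frac{n-1}2,k-\frac12)$. Since $\sigma>1$, $p\ge2$ and $k\ge2$, we have $(p-1)\gamma>1$. Choose $\epsilon\in(0,1/4)$ such that
\begin{equation}\label{eps}
(p-1)(\gamma-2\epsilon)\ge1+2\epsilon .
\end{equation}
The equation for $v=Ju$ is $Lv=\tilde N[v]$, where $\tilde N[v]=JN[J^{-1}v]$ is a finite sum of terms
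\[
c\,r^{-(d-1)(n-1)/2}w_1\cdots w_d,\qquad d\ge p,\quad c\in C^\infty(M),
\]
and each $w_i$ is a component of $\bD v$ or its conjugate.

Consider such a term with $w_i$ formed from $v_i\in\cX$. On the compact part of $M^\circ$, and uniformly on the mutually isometric shells $[j,j+1]\times Y$, we have the Moser inequality
\[
\|w_1\cdots w_d\|_{H^s(g_c)}\le C\sum_i\|w_i\|_{H^s(g_c)}\prod_{l\ne i}\|w_l\|_{L^\infty}.
\]
By \eqref{lin2}, $r^{-(n-1)/2}|w_l|\le Cr^{-(\gamma-2\epsilon)}\|v_l\|_\cX$. By \eqref{eps}, the $d-1$ factors estimated in $L^\infty$ therefore gain at least $r^{-1-2\epsilon}$. Summing over the shells and using \eqref{lin1},
\[
\big[c\,r^{-(d-1)(n-1)/2}w_1\cdots w_d\big]_{1/2+\epsilon}\le C\sum_i[\bD v_i]_{-1/2-\epsilon}\prod_{l\ne i}\|v_l\|_\cX\le C\prod_i\|v_i\|_\cX .
\]
Thus on the ball of radius $\eta\le1$ in $\cX$, the map $\tilde N$ takes values in $\cY$, is bounded by $C\eta^p$, and has Lipschitz constant at most $C\eta^{p-1}$.

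If $\eta$ is small and $\|f\|_{H^k}<\eta/2$, then $v\mapsto\cS(f,\tilde N[v])$ is a contraction of this ball. Its fixed points are exactly the solutions in the ball with incoming data $f$, which gives existence and uniqueness. By \eqref{lin1}, $b\in H^k(Y)$. The expansion \eqref{expansion} follows from \eqref{lin3}, because $r^{-(n-1)/2}J$ is smooth on $M$ and equals $1$ on $Y$. \qed

\section{Proof of Theorem~\ref{thm:non}}\label{sec:non}

Suppose that $f\ne0$. Since $\sigma\le1$, either $p\le2$, or $n=2$ and $v$ is bounded by hypothesis. Put $w(r)=e^{ir}v(r)-f$. By \eqref{flux},
\begin{equation}\label{wbound}
\|w(r)\|\le C\big(\|f\|+\|a_-(r)-f\|\big).
\end{equation}
From \eqref{amp} we have $\partial_r(e^{-2ir}w)=-2ie^{-2ir}(a_--f)$. Integrating over $[r,r+\pi/2]$ shows that
\begin{equation}\label{flip}
w(r+\pi/2)+w(r)\to0\quad\text{in mean}.
\end{equation}
If $v$ is bounded, then so is $f+w$, and \eqref{flip} shows that $f$, and hence $w$, is bounded. So in both cases
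\begin{equation}\label{meanbd}
\int_1^R\big\|(|f|+|w(r)|)^{p-1}\big\|^2\,dr\le CR .
\end{equation}

For $\xi,\xi'\in\mathbb C$ we have the elementary inequalities
\begin{gather*}
|\cN(\xi)-\cN(\xi')|\le C(|\xi|+|\xi'|)^{p-1}|\xi-\xi'|,\\
\Re\big((\cN(\xi)-\cN(\xi'))\overline{(\xi-\xi')}\big)\ge c\,|\xi-\xi'|^{p+1}.
\end{gather*}
Put $D=\cN(f+w)+\cN(f-w)$. Taking $\xi=w+f$ and $\xi'=w-f$ gives
\[
|D|\le C|f|(|f|+|w|)^{p-1},\qquad\Re(D\overline f)\ge c|f|^{p+1}.
\]
Let $h_0=f/|f|$, with $h_0=0$ where $f=0$. Then $\Re\ang{D(r),h_0}\ge c\int|f|^p>0$ for every $r$. Choose $h\in C^\infty(\Sph)$ with $\|(h-h_0)f\|$ small. By \eqref{meanbd} and the bound on $|D|$,
\[
\liminf_{R\to\infty}\frac1R\int_1^R\Re\ang{D(r),h}\,dr>0 .
\]

Set $\Theta(r)=\Re\ang{\cN(f+w(r)),h}$. By \eqref{flip} and \eqref{meanbd},
\[
\int_1^R\big|\Theta(r)+\Theta(r+\pi/2)-\Re\ang{D(r),h}\big|\,dr=o(R).
\]
Also $|\Theta|\le C(1+\|a_--f\|^2)$ by \eqref{wbound}, so $\int_R^{R+\pi/2}|\Theta|=o(R)$. Hence $\int_1^R\Theta\ge c'R$ for some $c'>0$ and all large $R$. As $\sigma\le1$, an integration by parts gives
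\[
\int_1^Rr^{-\sigma}\Theta(r)\,dr\to+\infty .
\]

On the other hand, $Lv=\alpha r^{-\sigma}\cN(v)$, so \eqref{ode} gives
\[
\partial_r\Im\ang{a_-,h}=\tfrac12r^{-2}\Re\ang{e^{ir}v,Ah}-\tfrac\alpha2r^{-\sigma}\Theta(r).
\]
The first term on the right is integrable on $[1,\infty)$ by \eqref{wbound}. Therefore $|\ang{a_-(r),h}|\to\infty$, which contradicts the convergence of $a_-$ in mean. \qed

\begin{thebibliography}{99}

\bibitem{AH} S. Agmon and L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. 30 (1976), 1--38.

\bibitem{Bar} J. E. Barab, \emph{Nonexistence of asymptotically free solutions for a nonlinear Schr\"odinger equation}, J. Math. Phys. 25 (1984), 3270--3273.

\bibitem{CEW} H. Chen, G. Ev\'equoz and T. Weth, \emph{Complex solutions and stationary scattering for the nonlinear Helmholtz equation}, SIAM J. Math. Anal. 53 (2021); arXiv:1911.09557.

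\bibitem{CGT} J. Colliander, M. Grillakis and N. Tzirakis, \emph{Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 62 (2009), 920--968.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\RR^3$}, Comm. Pure Appl. Math. 57 (2004), 987--1014.

\bibitem{EW} G. Ev\'equoz and T. Weth, \emph{Dual variational methods and nonvanishing for the nonlinear Helmholtz equation}, Adv. Math. 280 (2015), 690--728.

\bibitem{GHS} J. Gell-Redman, A. Hassell and J. Shapiro, \emph{Regularity of the scattering matrix for nonlinear Helmholtz eigenfunctions}, arXiv:2012.12505.

\bibitem{GHSZ} J. Gell-Redman, A. Hassell, J. Shapiro and J. Zhang, \emph{Existence and asymptotics of nonlinear Helmholtz eigenfunctions}, SIAM J. Math. Anal. 52 (2020); arXiv:1908.04890.

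\bibitem{Gut} S. Guti\'errez, \emph{Non trivial $L^q$ solutions to the Ginzburg--Landau equation}, Math. Ann. 328 (2004), 1--25.

\bibitem{HV} A. Hassell and A. Vasy, \emph{The spectral projections and the resolvent for scattering metrics}, J. Analyse Math. 79 (1999), 241--298.

\bibitem{Hed} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{HT} J. Holmer and N. Tzirakis, \emph{Asymptotically linear solutions in $H^1$ of the 2D defocusing nonlinear Schr\"odinger and Hartree equations}, J. Hyperbolic Differ. Equ. 7 (2010), 117--138.

\bibitem{IS} A. D. Ionescu and W. Schlag, \emph{Agmon--Kato--Kuroda theorems for a large class of perturbations}, Duke Math. J. 131 (2006), 397--440.

\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. 55 (1987), 329--347.

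\bibitem{Man} R. Mandel, \emph{Uncountably many solutions for nonlinear Helmholtz and curl-curl equations}, Adv. Nonlinear Stud. 19 (2019), 569--593; arXiv:1811.08168.

\bibitem{Mel} R. B. Melrose, \emph{Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces}, in: Spectral and scattering theory (Sanda, 1992), Dekker, 1994, 85--130.

\bibitem{Nak} K. Nakanishi, \emph{Asymptotically-free solutions for the short-range nonlinear Schr\"odinger equation}, SIAM J. Math. Anal. 32 (2001), 1265--1271.

\bibitem{PeV} B. Perthame and L. Vega, \emph{Morrey--Campanato estimates for Helmholtz equations}, J. Funct. Anal. 164 (1999), 340--355.

\bibitem{PlV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem{Ser} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

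\bibitem{Tom} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. 81 (1975), 477--478.

\end{thebibliography}

\end{document}
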